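\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Haj}{\mathrm{HAJ}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\lims}{\xrightarrow{\rho_n}}
\newcommand{\limd}{\xrightarrow{d}}
\newcommand{\limp}{\xrightarrow{p}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
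\newtheorem{condition}{Condition}

\title{A direct proof of asymptotic normality\\ under convergent network interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under anonymous interference, each unit responds to its own treatment and to the treated share of its neighbors. Park and Wager showed that the Horvitz--Thompson and H\'ajek estimators of the average direct effect are asymptotically normal along deterministic populations that converge to a graph limit. Their proof transfers a central limit theorem from a random-graph model by a coupling. In this paper, we give a short, self-contained proof that involves no random graph. We record how the estimator changes when each treatment is flipped, and show that the resulting step function converges in $L^2$ to a non-random limit. The Efron--Stein inequality and Lindeberg's theorem then give normality together with the limiting variance. The argument proves the full theorem and needs fewer assumptions. In particular, it covers the half graph, for which Park and Wager gave numerical evidence.
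\end{abstract}

\section{Introduction}

In an experiment on a network, treating one unit can move the outcomes of its neighbors. A design-based analysis holds the network and the potential outcomes fixed, so a normal approximation has to come from the randomization alone. On a dense exposure graph, a constant fraction of all pairs of outcomes depend on common treatments, which rules out the usual limit theorems for locally dependent sums. \citet{PW} addressed this difficulty for anonymous interference. They assumed that the exposure graphs and the outcome functions converge jointly to a limit, and proved that the Horvitz--Thompson (HT) and H\'ajek estimators of the average direct effect are $\sqrt n$-asymptotically normal.

Although their theorem concerns deterministic populations, its proof passes through random ones. It samples an auxiliary population from the limit and imports three results: the almost sure convergence of sparse sampled graphs \citep{BCCZ}, the random-graph central limit theorem of \citet{LW}, and a linearization from the same paper, which rests on a third-order Taylor expansion and bounds for quadratic forms. The two populations are then compared using degree concentration and a series of estimates on exceptional sets of vertices.

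In this paper, we prove the theorem without any of these ingredients. The idea is to study the discrete gradient of the estimator, whose $j$th entry is the effect of flipping the treatment of unit $j$. A statistic is asymptotically normal as soon as its gradient has a non-random limit in $L^2$. For the HT estimator, the mean value theorem gives the gradient, and one triangle inequality identifies its limit. We make both estimates in $L^1$, where summing over the neighbors of a unit cancels the degree by which its exposure is divided. Uniform integrability, used once at the end, upgrades the convergence to $L^2$.

This cancellation also shows which assumptions matter. The polynomial lower bound on the edge density, the fourth moment of the kernel, and the third derivative of the outcomes are never used. The remaining degree conditions can be replaced by positivity of the limiting degree function and a uniform integrability condition, and we show that the latter is necessary.

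\subsection{Related Work}

The model, the notion of convergence, and Theorem~\ref{main} are those of \citet{PW}, who build on the graph limits of \citet{LS} and \citet{BCCZ}. Theirs is the only earlier proof that we know of. We keep two elementary steps from it, namely relabeling the units and obtaining convergence of derivatives from difference quotients. The first-order coefficients $r_n+q_n$ below and the variance formulas were found by \citet[Lemma~2 and Theorem~4]{LW}. We derive all of these again here.

Our normality criterion is a form of the projection method of \citet{Hajek}, with the remainder bounded by the inequality of \citet{ES}. We include the standard martingale proof of that inequality \citep[Section~3.1]{BLM}. Normal approximation through discrete derivatives was developed in far greater generality by \citet{Chatterjee}, and applied to interference by \citet{Chin}. More recently, \citet{LE} gave a Doob-martingale criterion for estimators under Bernoulli designs.

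Other design-based results also allow large neighborhoods. For outcomes that are additive in the treatments, \citet{LLL} prove central limit theorems under conditions on the normalized adjacency matrix, including its column sums, which we call $\kappa_n$. We refer to \citet[Section~1.1]{PW} for further work, including results for dense graphs that restrict outcomes and influences instead of assuming a graph limit.

On the graph side, we use the standard comparison between the cut norm and the $L^\infty\to L^1$ operator norm \citep{Janson}. The closest precedent for our Lemma~\ref{coef} is \citet[Lemma~2.8]{BKNZ}. They use a similar cancellation of degrees to show that the random-walk kernel is Lipschitz in cut norm, among graphons whose degrees are bounded away from zero.

\section{Model and Preliminaries}

Section~\ref{setting} introduces the experiment and the estimators. Section~\ref{convergence} recalls what it means for finite populations to converge. Both follow \citet{PW}.

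\subsection{Problem Setting}\label{setting}

Fix $\pi\in(0,1)$ and $C>0$. Let $\cF$ be the class of functions $f:\{0,1\}\times[0,1]\to\R$ with $|f^{(k)}(w,x)|\le C$ for $k=0,1,2,3$. Derivatives always refer to $x$. A finite population is a pair $(G_n,v_n)$, where $G_n$ is a simple undirected graph on $[n]=\{1,\dots,n\}$, identified with its adjacency matrix, and $v_n=(f_1,\dots,f_n)\in\cF^n$. We write $i\sim j$ for adjacency and set $d_i=\max\{\deg(i),1\}$.

Let $W_1,W_2,\dots$ be independent $\mathrm{Ber}(\pi)$ variables on a probability space $(\Omega,\bP)$. They are the only source of randomness. Unit $i$ receives treatment $W_i$ and has outcome
\[
Y_i=f_i(W_i,R_i),\qquad R_i=\frac1{d_i}\sum_{j\sim i}W_j .
\]
The estimand is the average direct effect $\overline\tau_n=n^{-1}\sum_i\E[f_i(1,R_i)-f_i(0,R_i)]$. The estimators are
\[
\hat\tau_n^{\HT}=\frac1n\sum_{i=1}^n\Big(\frac{W_i}{\pi}-\frac{1-W_i}{1-\pi}\Big)Y_i,
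\qquad
\hat\tau_n^{\Haj}=\hat\mu_1-\hat\mu_0,
\]
where $\hat\mu_w$ is the average of $Y_i$ over the units with $W_i=w$. An arm is empty with probability $\pi^n+(1-\pi)^n\to0$, so the definition of $\hat\tau_n^{\Haj}$ on that event is immaterial.

\subsection{Finite Population Convergence}\label{convergence}

Let $I_i=((i-1)/n,i/n)$. We identify a vector $a\in\R^n$ with the step function equal to $a(i)$ on $I_i$, so that $\norm{a}_p^p=n^{-1}\sum_i|a(i)|^p$. Likewise, an $n\times n$ matrix is a step function on $[0,1]^2$, and $v_n(t,w,x)=f_i(w,x)$ for $t\in I_i$. Lebesgue measure is denoted by $\lambda$. A \emph{kernel} is a nonnegative, symmetric element of $L^1([0,1]^2)$. The \emph{cut norm} of $A\in L^1([0,1]^2)$ is
\[
\norm{A}_\square=\sup_{S,S'}\Big|\int_{S\times S'}A(s,t)\,ds\,dt\Big|,
\]
where $S$ and $S'$ range over measurable subsets of $[0,1]$.

\begin{definition}[Convergence at scale $\rho_n$]\label{conv}
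Let $\rho_n\in(0,1]$, let $\cL$ be a kernel, and let $\ell:[0,1]\to\cF$ be such that $\ell(t,w,x)=\ell(t)(w,x)$ is jointly measurable. We write $(G_n,v_n)\lims(\cL,\ell)$ if the units of each population can be relabeled so that
\begin{equation}\label{eq:conv}
\norm{\rho_n^{-1}G_n-\cL}_\square\to0
\qquad\text{and}\qquad
\norm{v_n(\cdot,w,x)-\ell(\cdot,w,x)}_1\to0\quad\text{for all }(w,x).
\end{equation}
\end{definition}

The limiting variances are expressed through four functions on $[0,1]$:
\begin{align*}
r(t)&=\frac{\ell(t,1,\pi)}{\pi}+\frac{\ell(t,0,\pi)}{1-\pi},
& h(t)&=\ell'(t,1,\pi)-\ell'(t,0,\pi),\\
g(t)&=\int_0^1\cL(s,t)\,ds,
& q(s)&=\int_0^1\cL(s,t)\frac{h(t)}{g(t)}\,dt .
\end{align*}
Here $h$ is measurable, being a limit of difference quotients. If $g>0$ almost everywhere, then Tonelli's theorem shows that $q$ is defined almost everywhere and $\norm{q}_1\le\norm{h}_1\le2C$. The finite-population counterparts are
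\begin{align*}
r_n(i)&=\frac{f_i(1,\pi)}{\pi}+\frac{f_i(0,\pi)}{1-\pi},
& h_n(i)&=f_i'(1,\pi)-f_i'(0,\pi),\\
g_n(i)&=\frac{\deg(i)}{n\rho_n},
& q_n(j)&=\sum_{i\sim j}\frac{h_n(i)}{d_i}.
\end{align*}

\section{Central Limit Theorems}

In this section, we state Theorem~1 of \citet{PW} under its original hypotheses and reduce it to three lemmas. We then relax the hypotheses. Complete proofs are in the \hyperref[app]{Appendix}.

\begin{condition}[Scale Factors]\label{scale}
(a) Either $\rho_n=1$, or $\rho_n\to0$ and $n\rho_n\to\infty$. (b) $\liminf_n\log\rho_n/\log n>-1$.
\end{condition}

\begin{condition}[Kernel]\label{kernel}
(a) $\cL\in L^4([0,1]^2)$. (b) For some $c>0$, we have $\int_0^1\min\{1,\cL(s,t)\}\,dt\ge c$ for all $s$.
\end{condition}

\begin{condition}[Degree Profile]\label{degree}
(a) $\sum_i\deg(i)^4=O(n^5\rho_n^4)$. (b) $\liminf_n\min_i\deg(i)/(n\rho_n)>0$.
\end{condition}

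\begin{theorem}[Park and Wager]\label{main}
Suppose that the deterministic populations $(G_n,v_n)$ satisfy $(G_n,v_n)\lims(\cL,\ell)$ and that Conditions~\ref{scale}--\ref{degree} hold. Put $\cR=r(U)$ and $\cQ=q(U)$ with $U$ uniform on $[0,1]$. Then
\begin{align*}
\sqrt n\,(\hat\tau_n^{\HT}-\overline\tau_n)&\limd N(0,V^{\HT}),
& V^{\HT}&=\pi(1-\pi)\,\E[(\cR+\cQ)^2],\\
\sqrt n\,(\hat\tau_n^{\Haj}-\overline\tau_n)&\limd N(0,V^{\Haj}),
& V^{\Haj}&=\pi(1-\pi)\big(\Var(\cR+\cQ)+(\E\cQ)^2\big).
\end{align*}
\end{theorem}

\subsection{Proof Outline for Theorem~\ref{main}}

\subsubsection{Normality from Discrete Gradients}

Let $F$ be a real function of $W=(W_1,\dots,W_n)$, and let $W^{j\to w}$ be $W$ with its $j$th entry set to $w$. The \emph{discrete gradient} of $F$ is the random vector
\[
\nabla F(j)=F(W^{j\to1})-F(W^{j\to0}),\qquad j\in[n],
\]
which we regard as a random step function on $[0,1]$. Linear statistics have non-random gradients. Conversely, a statistic whose gradient is nearly non-random is nearly linear, and this leads to the following criterion.

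\begin{lemma}\label{clt}
Let $F_n$ be a function of $(W_1,\dots,W_n)$, and let $\psi\in L^2([0,1])$ be non-random. If $\E\norm{\nabla F_n-\psi}_2^2\to0$, then
\[
n^{-1/2}(F_n-\E F_n)\limd N\big(0,\pi(1-\pi)\norm{\psi}_2^2\big).
\]
\end{lemma}

\subsubsection{Convergence of the Gradient}

We apply the criterion to $T_n=n\hat\tau_n^{\HT}$. Two summaries of the graph control its gradient:
\[
\kappa_n(j)=\sum_{i\sim j}\frac1{d_i},
\qquad
\eta_n=\Big(\frac1n\sum_{i=1}^n\frac1{d_i}\Big)^{1/2}.
\]
The first is the total amount by which treating unit $j$ raises the fractions $R_i$. The second bounds the typical distance of $R_i$ from $\pi$.

\begin{lemma}\label{grad}
Let $B=C/\min\{\pi,1-\pi\}$. Every finite population satisfies
\[
|\nabla T_n|\le B(2+\kappa_n)
\qquad\text{and}\qquad
\E\norm{\nabla T_n-r_n-q_n}_1\le5B\eta_n .
\]
\end{lemma}

The next lemma is deterministic. It is the only place where the cut norm is used.

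\begin{lemma}\label{coef}
If \eqref{eq:conv} holds and $g>0$ almost everywhere, then $r_n\to r$, $g_n\to g$ and $q_n\to q$ in $L^1$.
\end{lemma}

We need Conditions~\ref{scale}--\ref{degree} only for the following immediate consequences:
\begin{equation}\label{eq:used}
\eta_n\to0,\qquad g>0\ \text{almost everywhere},\qquad \{\kappa_n^2\}\ \text{is uniformly integrable on }[0,1].
\end{equation}
By the first two, Lemmas~\ref{grad} and~\ref{coef} give $\nabla T_n\to r+q$ in $L^1$. By the third, the convergence holds in $L^2$, and Lemma~\ref{clt} gives the result for the HT estimator. Up to a negligible error, the H\'ajek estimator differs from it by a linear statistic, which shifts the gradient by the constant $-\E\cR$.

\subsection{Heterogeneous Degrees}\label{hetero}

This subsection is not needed for Theorem~\ref{main}. It records what else follows from the fact that the proof uses only \eqref{eq:conv} and \eqref{eq:used}.

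\begin{corollary}\label{general}
Suppose that $(G_n,v_n)\lims(\cL,\ell)$, that $n\rho_n\to\infty$, and that $g>0$ almost everywhere. If $\{\kappa_n^2\}$ is uniformly integrable, then $V^{\HT}$ and $V^{\Haj}$ are finite and both conclusions of Theorem~\ref{main} hold.
\end{corollary}

Among such graph sequences, uniform integrability is also necessary for the conclusions to hold for all convergent outcomes.

\begin{proposition}\label{sharp}
Suppose that $\norm{\rho_n^{-1}G_n-\cL}_\square\to0$ and $g>0$ almost everywhere. Let $f_i(w,x)=\ell(t,w,x)=C(w+\pi-1)x$ for all $i$ and $t$. If $V^{\HT}<\infty$ and $\sqrt n(\hat\tau_n^{\HT}-\overline\tau_n)\limd N(0,V^{\HT})$, then $\{\kappa_n^2\}$ is uniformly integrable.
\end{proposition}

As an example, take the half graph, in which distinct units $i,j$ are adjacent when $i+j>n$. It violates Conditions~\ref{kernel}(b) and~\ref{degree}(b), yet the simulations of \citet[Section~5]{PW} found the normal approximation accurate. Corollary~\ref{general} proves that it is valid. Indeed, $G_n$ agrees with $\cL(s,t)=1\{s+t>1\}$ outside $2n$ grid cells, so it converges to $\cL$ at scale $\rho_n=1$, and $g(t)=t$. Since $d_i\ge i/2$, for $t\in I_j$ we have
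\[
\kappa_n(t)\le\sum_{i=n-j+1}^n\frac2i\le2+2\log\frac{n}{n-j+1}\le2-2\log(1-t).
\]
The right side is square integrable, so $\{\kappa_n^2\}$ is uniformly integrable. The outcomes in those simulations, with $\pi=1/2$, give $r(t)=15+16t$ and $q(t)=-4\log(1-t)$. Hence $V^{\HT}=2395/12$ and $V^{\Haj}=64/3$.

\section{Discussion}

The proof separates the roles of the assumptions. Smooth outcomes and growing degrees make the gradient of the estimator nearly non-random, whatever the shape of the graph. Convergence of the populations determines the limit of the gradient, and with it the variance. Uniform integrability prevents a vanishing fraction of the units from carrying a positive share of that variance.

Lemma~\ref{clt} makes no reference to anonymous interference, so it can be used with other exposure mappings once their gradients are computed. It does rely on independent treatments, and complete randomization would call for a version based on swapping two assignments. We have not considered rates of convergence or estimation of the variance.

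\appendix

\section{Discrete Gradients}\label{app}

Besides Slutsky's theorem, the proof of Theorem~\ref{main} uses two textbook limit theorems \citep[Chapters~4 and~5]{Kallenberg}.
\begin{itemize}
\item \emph{Lindeberg's theorem.} If $Z_n$ is a finite sum of independent centered variables, each bounded in absolute value by a constant $\varepsilon_n\to0$, and $\Var Z_n\to V\in[0,\infty)$, then $Z_n\limd N(0,V)$.
\item \emph{Vitali's theorem.} If $X_n\to X$ in probability and $\{X_n^2\}$ is uniformly integrable, then $X\in L^2$ and $X_n\to X$ in $L^2$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{clt}]
Let $\E_j$ denote expectation given $W_1,\dots,W_j$. Any $F$ can be written as $F(W^{j\to0})+W_j\nabla F(j)$, where neither $F(W^{j\to0})$ nor $\nabla F(j)$ depends on $W_j$. Thus $\E_jF-\E_{j-1}F=(W_j-\pi)\E_{j-1}\nabla F(j)$. These martingale differences are orthogonal, so Jensen's inequality yields the Efron--Stein bound
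\begin{equation}\label{eq:ES}
n^{-1}\Var F\le\pi(1-\pi)\,\E\norm{\nabla F}_2^2 .
\end{equation}

Put $m_n=\E\nabla F_n$. Since
\[
\E\norm{\nabla F_n-\psi}_2^2=\E\norm{\nabla F_n-m_n}_2^2+\norm{m_n-\psi}_2^2,
\]
both terms on the right tend to zero. The centered linear statistic $\Lambda_n=\sum_jm_n(j)(W_j-\pi)$ has gradient $m_n$. Applying \eqref{eq:ES} to $F_n-\Lambda_n$ therefore gives $F_n-\E F_n=\Lambda_n+o_p(\sqrt n)$.

The variance of $\Lambda_n/\sqrt n$ is $\pi(1-\pi)\norm{m_n}_2^2\to\pi(1-\pi)\norm{\psi}_2^2$, and its summands are bounded by
\[
\max_j\frac{|m_n(j)|}{\sqrt n}=\max_j\norm{m_n1_{I_j}}_2\le\norm{m_n-\psi}_2+\max_j\norm{\psi1_{I_j}}_2 .
\]
This tends to zero because $\psi^2$ is integrable and $\lambda(I_j)=1/n$. Lindeberg's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{grad}]
Set $z_i(1,x)=f_i(1,x)/\pi$ and $z_i(0,x)=-f_i(0,x)/(1-\pi)$. Then $z_i,z_i',z_i''$ are bounded by $B$, and
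\[
T_n=\sum_iz_i(W_i,R_i),\qquad r_n(i)=z_i(1,\pi)-z_i(0,\pi),\qquad h_n(i)=\E z_i'(W_i,\pi).
\]
Switching $W_j$ from $0$ to $1$ raises $R_i$ by $1/d_i$ for each $i\sim j$, and leaves all other $R_i$, including $R_j$, unchanged. By the mean value theorem, there are $\theta_{ij}\in[0,1]$ with $|\theta_{ij}-R_i|\le1/d_i$ such that
\[
\nabla T_n(j)=z_j(1,R_j)-z_j(0,R_j)+\sum_{i\sim j}\frac{z_i'(W_i,\theta_{ij})}{d_i}.
\]
The first claim follows. For the second, we replace $R_j$ and $\theta_{ij}$ by $\pi$ to get
\begin{equation}\label{eq:three}
|\nabla T_n(j)-r_n(j)-q_n(j)|\le2B|R_j-\pi|+B\sum_{i\sim j}\frac{|R_i-\pi|+1/d_i}{d_i}+|X(j)|,
\end{equation}
where $X(j)=\sum_{i\sim j}\big(z_i'(W_i,\pi)-h_n(i)\big)/d_i$.

We now take expectations and average over $j$. We have $\E(R_i-\pi)^2\le1/d_i$ for every unit, isolated or not, so Cauchy--Schwarz gives
\begin{equation}\label{eq:R}
\frac1n\sum_i\E|R_i-\pi|\le\eta_n .
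\end{equation}
Hence the first term of \eqref{eq:three} contributes at most $2B\eta_n$. Each $i$ occurs at most $d_i$ times in a double sum $\sum_j\sum_{i\sim j}$, so the second term contributes at most $B(\eta_n+\eta_n^2)\le2B\eta_n$. Finally, $X(j)$ is a sum of independent centered variables, and the same count gives
\[
\big(\E\norm{X}_1\big)^2\le\E\norm{X}_2^2\le\frac1n\sum_j\sum_{i\sim j}\frac{B^2}{d_i^2}\le B^2\eta_n^2 .
\]
The three contributions add up to at most $5B\eta_n$.
\end{proof}

\section{Passing to the Graph Limit}

\begin{proof}[Proof of Lemma~\ref{coef}]
The convergence $r_n\to r$ is immediate from \eqref{eq:conv}. Next, fix $0<\varepsilon<1-\pi$. For $f\in\cF$, the derivative of $f(1,\cdot)-f(0,\cdot)$ at $\pi$ is within $C\varepsilon$ of its difference quotient over $[\pi,\pi+\varepsilon]$. By \eqref{eq:conv}, these quotients for $v_n$ converge in $L^1$ to those for $\ell$. Thus $\limsup_n\norm{h_n-h}_1\le2C\varepsilon$, and so $h_n\to h$ in $L^1$.

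Write $(A\phi)(s)=\int_0^1A(s,t)\phi(t)\,dt$. For integrable $A$ and bounded measurable $\phi$,
\begin{equation}\label{eq:cut}
\norm{A\phi}_1\le4\norm{\phi}_\infty\norm{A}_\square .
\end{equation}
Indeed, if $0\le\phi\le1$, then $\phi=\int_0^11\{\phi>y\}\,dy$ gives $|\int_SA\phi|\le\norm{A}_\square$ for every $S$. Taking $S=\{A\phi>0\}$ and its complement gives $\norm{A\phi}_1\le2\norm{A}_\square$. Splitting a general $\phi$ into positive and negative parts proves \eqref{eq:cut}.

Let $K_n=\rho_n^{-1}G_n$. Since $g_n-g=(K_n-\cL)1$, \eqref{eq:cut} shows that $g_n\to g$ in $L^1$. Moreover, $q=\cL(h/g)$ and $q_n=K_n(h_n/g_n)$, where we set $h_n/g_n=0$ at isolated units. For any bounded measurable $\phi$, we therefore have
\[
q_n-q=K_n(h_n/g_n-\phi)+(K_n-\cL)\phi+\cL(\phi-h/g).
\]
By Tonelli's theorem, $\norm{K_nu}_1\le\norm{g_nu}_1$ and $\norm{\cL u}_1\le\norm{gu}_1$ for measurable $u$. The denominators cancel, leaving
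\[
\norm{q_n-q}_1\le\norm{h_n-g_n\phi}_1+4\norm{\phi}_\infty\norm{K_n-\cL}_\square+\norm{h-g\phi}_1 .
\]
The right side tends to $2\norm{h-g\phi}_1$. For $\phi=(h/g)1\{g\ge\varepsilon\}$, this limit is at most $4C\lambda\{g<\varepsilon\}$, which tends to zero with $\varepsilon$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}
The treatments are i.i.d., so a deterministic relabeling changes neither $\overline\tau_n$ nor the law of either estimator. It also preserves Condition~\ref{degree}. We may thus assume \eqref{eq:conv}.

We first check \eqref{eq:used}. Let $\delta_n=\min_id_i$. Conditions~\ref{scale}(a) and~\ref{degree}(b) give $\eta_n^2\le1/\delta_n=O(1/(n\rho_n))\to0$. Condition~\ref{kernel}(b) gives $g\ge c$. Since $\kappa_n(j)\le\deg(j)/\delta_n$, Condition~\ref{degree} gives $\norm{\kappa_n}_4=O(1)$, so $\{\kappa_n^2\}$ is uniformly integrable. From here on, we use only \eqref{eq:conv} and \eqref{eq:used}.

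\emph{The HT estimator.} Let $\psi=r+q$. By Lemmas~\ref{grad} and~\ref{coef}, $\nabla T_n\to\psi$ in $L^1$ on the probability space $(\Omega\times[0,1],\bP\otimes\lambda)$. The squares $|\nabla T_n|^2\le B^2(2+\kappa_n)^2$ are uniformly integrable on this space. By Vitali's theorem, $\psi\in L^2$ and $\E\norm{\nabla T_n-\psi}_2^2\to0$. Also, $\E T_n=n\overline\tau_n$ because $W_i$ is independent of $R_i$. Lemma~\ref{clt} gives the first conclusion, since $\norm{\psi}_2^2=\E[(\cR+\cQ)^2]$.

\emph{The H\'ajek estimator.} Let $\hat\pi=n^{-1}\sum_iW_i$. When both arms are nonempty, we have $\hat\tau_n^{\HT}=\hat\pi\hat\mu_1/\pi-(1-\hat\pi)\hat\mu_0/(1-\pi)$, which rearranges to
\begin{equation}\label{eq:haj}
\hat\tau_n^{\Haj}=\hat\tau_n^{\HT}-(\hat\pi-\pi)\Big(\frac{\hat\mu_1}{\pi}+\frac{\hat\mu_0}{1-\pi}\Big).
\end{equation}
By \eqref{eq:R} and $|f_i'|\le C$, we have $\hat\pi\hat\mu_1=n^{-1}\sum_iW_if_i(1,\pi)+o_p(1)$. This average has variance at most $C^2/n$, and its mean tends to $\pi\int_0^1\ell(t,1,\pi)\,dt$. Since $\hat\pi\limp\pi$, we get $\hat\mu_1\limp\int_0^1\ell(t,1,\pi)\,dt$. In the same way, $\hat\mu_0\limp\int_0^1\ell(t,0,\pi)\,dt$. The last factor in \eqref{eq:haj} therefore tends in probability to $\E\cR$. As $\sqrt n(\hat\pi-\pi)=O_p(1)$,
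\[
\sqrt n\,(\hat\tau_n^{\Haj}-\overline\tau_n)=n^{-1/2}(F_n-\E F_n)+o_p(1),
\qquad F_n=T_n-(\E\cR)\sum_iW_i .
\]
Here $\nabla F_n=\nabla T_n-\E\cR$, so Lemma~\ref{clt} applies with limit $\psi-\E\cR$. This gives the second conclusion, since $\norm{\psi-\E\cR}_2^2=\Var(\cR+\cQ)+(\E\cQ)^2$.
\end{proof}

\section{Proofs for Section~\ref{hetero}}

\begin{proof}[Proof of Corollary~\ref{general}]
Relabeling preserves the distribution of $\kappa_n$, so we may assume \eqref{eq:conv}. The only part of \eqref{eq:used} left to check is $\eta_n\to0$. If $g_n(i)\ge\varepsilon$, then $d_i\ge\varepsilon n\rho_n$. Hence, for every $\varepsilon>0$,
\[
\eta_n^2\le\frac1{\varepsilon n\rho_n}+\lambda\{g_n<\varepsilon\}
\le\frac1{\varepsilon n\rho_n}+\frac{\norm{g_n-g}_1}{\varepsilon}+\lambda\{g<2\varepsilon\}.
\]
Let $n\to\infty$, using Lemma~\ref{coef}, and then let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
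For these outcomes, $r=0$, $q_n=C\kappa_n$ and $T_n=C\sum_iR_i$. Therefore
\[
Z_n:=\sqrt n\,(\hat\tau_n^{\HT}-\overline\tau_n)=n^{-1/2}\sum_jq_n(j)(W_j-\pi).
\]
Expanding the fourth power gives $\E Z_n^4\le M(\E Z_n^2)^2$ with $M=3+1/(\pi(1-\pi))$. By the Paley--Zygmund inequality, $\bP(Z_n^2\ge\E Z_n^2/2)\ge1/(4M)$. Since $\{Z_n\}$ is tight, $\E Z_n^2$ is bounded, and hence so is $\E Z_n^4$. Convergence in distribution now forces $\E Z_n^2\to V^{\HT}$, that is, $\norm{q_n}_2^2\to\norm{q}_2^2<\infty$. By Lemma~\ref{coef}, $q_n^2\to q^2$ in measure, so Scheff\'e's lemma gives $q_n^2\to q^2$ in $L^1$. In particular, $\{\kappa_n^2\}=\{q_n^2/C^2\}$ is uniformly integrable.
\end{proof}

\end{document}
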